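\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.} }{\hfill \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{Additive functionals of independent self-similar Gaussian processes: the finite energy criterion and the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

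\begin{abstract}
\noindent We consider additive functionals of a sum of $N$ independent self-similar Gaussian processes in $\R^d$ with indices $H_1,\dots,H_N$. In the whole range $\sum 1/H_j>d$, we prove that the functional central limit theorem holds for an integrable function if and only if its Riesz energy is finite. We also obtain an expansion in derivatives of the local time with a mixed Gaussian remainder. In the critical case $\sum 1/H_j=d$, we identify the first-order and second-order limit processes.
\end{abstract}

\section{Introduction}

This paper determines when an additive functional of several independent self-similar Gaussian processes satisfies the central limit theorem. Let $X^{(1)},\dots,X^{(N)}$, $N\ge1$, be independent centered Gaussian processes in $\R^d$, each with independent and identically distributed components. Suppose that $X^{(j)}$ is self-similar with index $H_j\in(0,1)$, and set
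\[
Z(u)=\sum_{j=1}^NX^{(j)}_{u_j}\quad(u\in\R_+^N),\qquad Q=\sum_{j=1}^N\frac1{H_j},\qquad s=\frac{Q-d}2 .
\]
For a real function $f$ on $\R^d$, we study the behavior as $\lambda\to\infty$ of
\[
F_\lambda(t)=\lambda^{-s}\int_0^{\lambda^{1/H_1}t_1}\!\!\cdots\int_0^{\lambda^{1/H_N}t_N}f(Z(u))\,du,\qquad t\in\R_+^N .
\]
If all the indices equal $H$ and $\lambda=n^H$, this is $n^{(Hd-N)/2}\int_{[0,nt]}f(Z(u))\,du$.

Throughout the paper we assume that, for each $j$, a component $X$ of $X^{(j)}$ has the following two properties.

\smallskip\noindent
{\bf (H1)} {\it Nondeterminism}: for each $m$ there is $\kappa>0$ such that, for $0=t_0<\dots<t_m$ and $x_i\in\R$,
\[
\Var\Big(\sum_{i=1}^mx_i(X_{t_i}-X_{t_{i-1}})\Big)\ge\kappa\sum_{i=1}^mx_i^2(t_i-t_{i-1})^{2H_j}.
\]
{\bf (H2)} {\it Variance of small increments}: $h^{-2H_j}\Var(X_{1+h}-X_1)\to\alpha_j\in(0,\infty)$ as $h\downarrow0$.

\smallskip\noindent
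In the critical case $Q=d$, and only there, we also need the next condition.

\smallskip\noindent
{\bf (M)} {\it Decorrelation of distant scales}: $h^{-H_j}\E(X_hX_1)\to0$ as $h\downarrow0$.

\smallskip
Conditions (H1) and (H2) are the first two hypotheses of Nualart and Xu \cite{nx3}, and (M) is a consequence of their third hypothesis (H3) on the covariances of increments. In particular, fractional, subfractional and bifractional Brownian motions satisfy all three conditions; see \cite{nx3,sxy}.

Let $\widehat f(\xi)=\int e^{-\iota\xi\cdot x}f(x)\,dx$, where $\iota=\sqrt{-1}$. The {\it energy} of $f$ is
\[
\cE(f)=\frac1{(2\pi)^d}\int_{\R^d}|\widehat f(\xi)|^2|\xi|^{-Q}\,d\xi .
\]
Let $\beta_j$ be the variance of a component of $X_1^{(j)}$, and put
\[
\gamma=\prod_{j=1}^N\gamma_j,\qquad
\gamma_j=\int_\R e^{-\alpha_j|z|^{2H_j}/2}dz=2\Big(\frac2{\alpha_j}\Big)^{\frac1{2H_j}}\Gamma\Big(1+\frac1{2H_j}\Big).
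\]
When $Q>d$, the local time $L(x,t)$ of $Z$ on the rectangle $[0,t]$ exists, as do its space derivatives $\partial^kL(x,t)$ of order $|k|<s$, in every $L^m(\Omega)$ (see Subsection 3.1). We denote by $\Lambda$ a field which, given $X^{(1)},\dots,X^{(N)}$, is centered Gaussian with covariance $L(0,t\wedge t')$. Our main result is the following.

\begin{theorem}\label{thm1}
Suppose $Q>d$ and $f\in L^1(\R^d)$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\cE(f)<\infty$.
\item[(ii)] $F_\lambda$ converges in law in $C(\R_+^N)$ as $\lambda\to\infty$.
\item[(iii)] For every $t$, the sequence $\{F_{2^n}(t),\,n\ge1\}$ is tight.
\end{itemize}
When they hold, the limit is $\sqrt{\gamma\,\cE(f)}\,\Lambda$, and all joint moments converge.
\end{theorem}

For functions with enough decay, the obstruction to finite energy is a polynomial term in $\widehat f$. It can be subtracted, and this gives an expansion.

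\begin{theorem}\label{thm2}
Suppose $Q>d$ and $\int|f(x)|(1+|x|)^sdx<\infty$. With $\mu_k=\int x^kf(x)\,dx$, set
\[
f^\circ=f-\sum_{|k|<s}\frac{(-1)^{|k|}\mu_k}{k!}\,\partial^k\delta,\qquad
\mathcal R_\lambda(t)=\lambda^d\int_{[0,t]}f(\lambda Z(u))\,du-\sum_{|k|<s}\frac{\mu_k}{k!\,\lambda^{|k|}}\,\partial^kL(0,t).
\]
The following limits hold in law in $C(\R_+^N)$, jointly with $X^{(1)},\dots,X^{(N)}$.
\begin{itemize}
\item[(i)] If $s$ is not an integer, then $\cE(f^\circ)<\infty$ and $\lambda^s\mathcal R_\lambda\to\sqrt{\gamma\,\cE(f^\circ)}\,\Lambda$.
\item[(ii)] If $s$ is an integer, then $\lambda^s(\log\lambda)^{-1/2}\mathcal R_\lambda\to\sqrt{\gamma\,\cE'}\,\Lambda$, where
\[
\cE'=\frac1{(2\pi)^d}\int_{S^{d-1}}\Big(\frac1{s!}\int_{\R^d}(\vartheta\cdot x)^sf(x)\,dx\Big)^2d\vartheta .
\]
\end{itemize}
\end{theorem}

If $Q<d$ and $f$ is bounded and integrable, then $\int_{\R_+^N}|f(Z(u))|\,du$ has finite mean, and there is nothing to normalize. The remaining case is $Q=d$. Put
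\[
\theta=2^{1-N}\prod_{j=1}^N\Big(\frac{\alpha_j}{\beta_j}\Big)^{\frac1{2H_j}},\qquad C_0=\frac{\gamma}{(4\pi)^{d/2}\,\Gamma(d/2)} .
\]
Let $\mathsf G$ be the self-similar additive gamma process (see \cite{py}), that is, the process with independent increments and $\E e^{-z\mathsf G(t)}=(1+zt)^{-\theta}$. Let $W$ be a real standard Brownian motion independent of $\mathsf G$.

\begin{theorem}\label{thm3}
Suppose $Q=d$ and {\rm (M)}, and let $E_n(t)=\prod_j[0,e^{nt_j/H_j}]$. As $n\to\infty$, the following limits hold for the finite-dimensional distributions in $t\in\R_+^N$, and for all joint moments.
\begin{itemize}
\item[(i)] If $f\in L^1\cap L^2(\R^d)$, then $\displaystyle\frac1n\int_{E_n(t)}f(Z(u))\,du\to C_0\,\widehat f(0)\,\mathsf G(\min_jt_j)$.
\item[(ii)] If $f\in L^2(\R^d)$ and $\cE(f)<\infty$, then $\displaystyle\frac1{\sqrt n}\int_{E_n(t)}f(Z(u))\,du\to\sqrt{C_0\gamma\,\cE(f)}\;W\big(\mathsf G(\min_jt_j)\big)$.
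\end{itemize}
\end{theorem}

Since $\mathsf G$ has jumps, a nonzero limit here cannot be a limit in $C(\R^N_+)$. We do not prove a converse to (ii).

Let us compare these results with earlier work. Nualart and Xu \cite{nx3}, following their fixed-time result \cite{nx2}, proved the convergence in Theorem \ref{thm1} for two copies of one process. They assumed (H1)--(H3), $\frac2{d+2}<H<\frac2d$ (that is, $0<s<1$), $\int f=0$ and $\int|f(x)||x|^{2s}dx<\infty$. They conjectured the analogue for $N$ copies, again with $0<s<1$. Theorem \ref{thm1} contains this conjecture, because Theorem \ref{thm2}(i) shows that a moment of order $s$, instead of $2s$, already gives finite energy. It also removes (H3), the restriction $s<1$ and the equality of the laws, and its condition on $f$ is necessary. For Brownian motions, see Weinryb and Yor \cite{wy} and Biane \cite{biane}.

For a single process, the central limit theorem was obtained in \cite{hnx,nx1}. The logarithmic regime and the role of the derivatives of the local time were found by Jaramillo, Nourdin, Nualart and Peccati \cite{jnnp}. The closest results to Theorem \ref{thm2} are those of Hong, Liu and Xu \cite{hlx}, whose mixed Gaussian limits cover $s\le2$, and of Hong \cite{hong}, who treats Schwartz functions with vanishing moments and their derivatives. Both papers take $N=1$ and assume (H3) and strong local nondeterminism. Derivatives of intersection local times are studied in \cite{hx}.

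In the critical case, Brownian motions were treated in \cite{kk,legall,biane} and one fractional Brownian motion in \cite{xu}. For two Gaussian processes, limit laws at a fixed time appear in \cite{bx,sxy}, and the question of the limit process is raised in \cite{nx3}. For two copies with $\alpha=\beta$ we have $\theta=1/2$, and Theorem \ref{thm3} recovers those laws. For $\alpha\ne\beta$ it disagrees with Theorem 1.3 in the arXiv version of \cite{sxy}. With $\mu=(\alpha/\beta)^{d/4}$, the ratio of the second moment to the squared mean is $1+2/\mu^2$ here and $3(1+\mu)^2/(4\mu^2)$ there. The latter is smaller than $1$ for $\mu\ge7$, which is impossible for such a ratio.

We use the method of moments in Fourier variables. The decoupling of the processes by H\"older's inequality extends the Cauchy--Schwarz argument of \cite{nx2,nx3}, and the idea of pairing frequencies comes from \cite{sxy,nx3}. We replace the chaining argument of \cite{nx1}, which needs regularity of $\widehat f$, by a Hilbert--Schmidt bound modeled on the usual proof that Sobolev spaces are algebras. Hypothesis (H3) is replaced by a decorrelation on average, which follows from (H2). Finally, for $Q>d$ we compute conditional moments, so no control on the growth of the moments of the local time is needed.

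Section 2 collects preliminaries and Section 3 contains the moment estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and Theorem \ref{thm3} in Section 5. The letters $c$ and $C$ stand for positive constants that may vary between occurrences. They may depend on the processes, the order of the moment and the time horizon $T$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\|\cdot\|_{L^m}$ for that of $L^m(\Omega)$, and $p_v$ for the density of $N(0,vI_d)$.

\section{Preliminaries}

Let $X$ be a component of $X^{(j)}$, and drop the index $j$. For $v,v+h\ge0$, put $e(v,h)=|h|^{-H}(X_{v+h}-X_v)$. By self-similarity and (H2),
\begin{equation}\label{inc}
\|e(v,h)\|_{L^2}\le C,\qquad \E\,e(v,h)^2\to\alpha\quad\text{as }|h|/v\to0 .
\end{equation}
(When $|h|/v$ is not small, the bound is the triangle inequality.) We therefore work with continuous versions. The first lemma is our substitute for (H3).

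\begin{lemma}\label{dec}
For every $\eps>0$ there is $M$ such that the following bounds hold for all $U\in L^2(\Omega)$ and all bounded intervals $\cI$.
\begin{itemize}
\item[(a)] If $\cI\subset[|\cI|,\infty)$ and $0<|h|\le|\cI|/M$, then $\int_{\cI}|\E[Ue(v,h)]|\,dv\le\eps|\cI|\,\|U\|_{L^2}$.
\item[(b)] If $v>0$ and $\cI\subset(-\infty,\log v]$, then $\int_{\cI}|\E[Ue(v,\pm\exp x)]|\,dx\le(\eps|\cI|+M)\|U\|_{L^2}$. Under {\rm (M)}, this also holds for $v=0$, with the sign $+$ and any $\cI$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a family $(e_x)$ satisfies $\|e_x\|_{L^2}\le C$, and $|\E e_xe_{x'}|\le\eps$ whenever $K\le|x-x'|\le K/\eps$. On an interval $\cI'$ with $K/(2\eps)\le|\cI'|\le K/\eps$, a suitable choice of signs gives
\[
\int_{\cI'}|\E[Ue_x]|\,dx=\E\Big[U\int_{\cI'}\pm e_x\,dx\Big]\le\|U\|_{L^2}\big(CK|\cI'|+\eps|\cI'|^2\big)^{1/2}\le C\sqrt\eps\,|\cI'|\,\|U\|_{L^2}.
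\]
By subdivision, the same bound holds on longer intervals.

For (a), take $e_x=e(x|h|,h)$. By polarization and \eqref{inc}, as $x,x'\to\infty$ with $y=|x-x'|$ bounded,
\[
\E e_xe_{x'}=\tfrac12\big(|y+1|^{2H}+|y-1|^{2H}-2y^{2H}\big)+o(1).
\]
For (b), take $e_x=e(v,\pm\exp x)$. As $x-\log v\to-\infty$ with $y$ bounded,
\[
\E e_xe_{x'}=\tfrac12e^{Hy}\big(1+e^{-2Hy}-(1-e^{-y})^{2H}\big)+o(1).
\]
Both main terms tend to $0$ as $y\to\infty$. It remains to choose first $K$ and then $M$, discarding in (b) a piece of $\cI$ of bounded length. For $v=0$ we have $\E e_xe_{x'}=e^{Hy}\E(X_{e^{-y}}X_1)$, which tends to $0$ by (M).
\end{proof}

Put $\rho(u)=\max_j|u_j|^{H_j}$. Then $\rho(u-u')$ is a metric on $\R^N$ whose balls of radius $r$ have volume $2^Nr^Q$. A component of $Z(u)$ has variance $\sum\beta_ju_j^{2H_j}\asymp\rho(u)^2$. For $E\subset[0,T]^N$, write
\[
A(g,E)=\int_Eg(Z(u))\,du,\qquad A(g,t)=A(g,[0,t]).
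\]
Bounding the density of $Z(u)$ in $L^\infty$ or in $L^2$, we get
\begin{equation}\label{l1}
\E A(|g|,E)\le C\|g\|_1\quad\text{if }Q>d,\qquad \E A(|g|,E)\le C\|g\|_2\quad\text{if }Q=d.
\end{equation}
Let $\br y=1+|y|$ and $w(y)=\br y^{-Q/2}$. Let $\cH$ be the Sobolev space of real tempered distributions with $\|g\|_\cH^2=(2\pi)^{-d}\|w\widehat g\|_2^2<\infty$. Set $f_\lambda=\lambda^{(Q+d)/2}f(\lambda\,\cdot)$. Then
\begin{equation}\label{scal}
F_\lambda\overset{\mathcal L}=A(f_\lambda,\cdot),\qquad \widehat{f_\lambda}=\lambda^s\widehat f(\cdot/\lambda),\qquad
\|f_\lambda\|^2_\cH=\frac1{(2\pi)^d}\int\frac{|\widehat f(\xi)|^2}{(\lambda^{-1}+|\xi|)^Q}\,d\xi .
\end{equation}

We end this section with a formula for moments. Let $Y=\sum_jY_j$, where $Y_j$ is a finite linear combination of values of the components of $X^{(j)}$, and write $\E_Y[\,\cdot\,]=\E[e^{Y-\Var Y/2}\,\cdot\,]$. For a Schwartz function $g$ and rectangles $E_k=\prod_jE_k^j\subset[0,T]^N$, Fourier inversion gives
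\begin{equation}\label{mom}
\E_Y\prod_{k=1}^mA(g,E_k)=\frac1{(2\pi)^{md}}\int_{\R^{md}}\prod_{k=1}^m\widehat g(\xi_k)\prod_{j=1}^NI_j(\xi)\,d\xi,
\end{equation}
where
\begin{equation}\label{Ij}
I_j(\xi)=\int_{E_1^j\times\dots\times E_m^j}e^{\iota\Cov(Y_j,S)-\frac12\Var S}\,du,\qquad S=\sum_{k=1}^m\xi_k\cdot X^{(j)}_{u_k}.
\end{equation}

\section{Estimates and convergence of moments}

\subsection{Moment bounds using nondeterminism}

For a permutation $\sigma$ of $\{1,\dots,m\}$, define the tail sums $y_k^\sigma=\sum_{l\ge k}\xi_{\sigma(l)}$. If $u_{\sigma(1)}<\dots<u_{\sigma(m)}$ and $u_{\sigma(0)}=0$, then (H1) gives
\begin{equation}\label{lnd}
\Var S\ge\kappa\sum_{k=1}^m|y_k^\sigma|^2(u_{\sigma(k)}-u_{\sigma(k-1)})^{2H_j}.
\end{equation}
Integrating over the successive gaps, we see that this ordering contributes at most $C\prod_k\br{y_k^\sigma}^{-1/H_j}$ to $|I_j(\xi)|$. Hence
\begin{equation}\label{psi}
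|I_j(\xi)|\le C\Psi(\xi)^{1/H_j},\qquad\text{where }\Psi(\xi)=\max_\sigma\prod_{k=1}^m\br{y_k^\sigma}^{-1}.
\end{equation}
For nonnegative functions $\omega,\varphi$ on $\R^d$ and $y\in\R^{md}$, set
\[
\Xi[\omega,\varphi](y)=\omega(y_1)\,\varphi(y_m)\prod_{k=1}^{m-1}\big(\omega(y_k)+\omega(y_{k+1})\big)\varphi(y_k-y_{k+1}).
\]
We regard this as a multilinear expression, with $m$ arguments equal to $\omega$ and $m$ equal to $\varphi$.

\begin{lemma}\label{hs}
{\rm(a)} The integral of $\Xi$ over $\R^{md}$ is at most $2^{m-1}$ times the product of the $L^2$ norms of its $2m$ arguments, which need not be equal.

{\rm(b)} If $\omega$ is radially nonincreasing and $\omega(y/2)\le C\omega(y)$, then, with $y_{m+1}=0$,
\[
\prod_{k=1}^m\omega(y_k)^2\varphi(y_k-y_{k+1})\le C^{m-1}\,\Xi[\omega,\omega\varphi](y).
\]
\end{lemma}

\begin{proof}
The kernel $(\omega(y)+\omega(y'))\varphi(y-y')$ has Hilbert--Schmidt norm at most $2\|\omega\|_2\|\varphi\|_2$. The integral in (a) is the scalar product of $\omega$ with the image of $\varphi$ under $m-1$ such operators, and (a) follows. For (b), one of $|y|,|y'|$ is at least $|y-y'|/2$, so
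\[
\omega(y)\omega(y')\le C\omega(y-y')\big(\omega(y)+\omega(y')\big).
\]
Apply this to $\prod_k\omega(y_k)^2=\omega(y_1)\omega(y_m)\prod_{k<m}\omega(y_k)\omega(y_{k+1})$.
\end{proof}

In particular, the integrand in \eqref{mom} satisfies
\begin{equation}\label{dom}
\prod_k|\widehat g(\xi_k)|\prod_j|I_j(\xi)|\le C\sum_\sigma\prod_k|\widehat g(\xi_k)|\,w(y^\sigma_k)^2\le C\sum_\sigma\Xi[w,w|\widehat g|](y^\sigma).
\end{equation}

\begin{proposition}\label{bound}
Let $E\subset[0,T]^N$ be a rectangle and $m\ge1$. If $Q>d$, then
\begin{equation}\label{b1}
\|A(g,E)\|_{L^m}\le C|E|^{s/Q}\|g\|_\cH .
\end{equation}
If $Q=d$ and $\lambda\ge2$, then
\begin{equation}\label{b2}
\|A(f_\lambda,E)\|^2_{L^m}\le C\log\lambda\int_{\R^d}|\widehat f(\xi)|^2\Big(\frac{1+|\xi|}{\lambda^{-1}+|\xi|}\Big)^dd\xi .
\end{equation}
\end{proposition}

\begin{proof}
We take $m$ even and $f,g$ Schwartz; the extension is explained after the proof. Let $Q>d$, let $\ell_j$ be the side lengths of $E$, and put $\omega_j(y)=(\ell_j^{-H_j}+|y|)^{-Q/2}$. Then $\omega_j\le Cw$ and $\|\omega_j\|_2=C\ell_j^{H_js}$. Each gap in \eqref{lnd} ranges over an interval of length $\ell_j$, so
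\[
|I_j(\xi)|^{H_jQ}\le C\sum_\sigma\prod_k\omega_j(y_k^\sigma)^2 .
\]
By Lemma \ref{hs}, $\int\prod_k|\widehat g(\xi_k)|\,|I_j(\xi)|^{H_jQ}d\xi\le C\ell_j^{mH_js}\|g\|_\cH^m$. H\"older's inequality with the exponents $H_jQ$ in \eqref{mom} now gives \eqref{b1}.

Let $Q=d$ and $\omega(y)=w(y)\br{y/\lambda}^{-d/(4m)}$, so that $\|\omega\|_2^2\le C\log\lambda$. Since $\br{y_k^\sigma/\lambda}\le\prod_l\br{\xi_l/\lambda}$, we have
\[
\prod_kw(y_k^\sigma)^2\le\prod_k\omega(y_k^\sigma)^2\br{\xi_k/\lambda}^{d/2}.
\]
The first inequality in \eqref{dom} and Lemma \ref{hs}, with $\varphi=|\widehat{f_\lambda}|\br{\cdot/\lambda}^{d/2}$, yield \eqref{b2}.
\end{proof}

By density, $A(g,E)$ and these bounds extend to $g\in\cH$ if $Q>d$, and to $g\in L^2(\R^d)$ if $Q=d$. So does \eqref{mom}, by the multilinear bound in Lemma \ref{hs}(a). By \eqref{l1}, the extension is the Lebesgue integral for $g\in L^1$ and $g\in L^2$, respectively.

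Suppose $Q>d$. By \eqref{b1} and Kolmogorov's criterion, $A(g,\cdot)$ has a continuous version, and bounded subsets of $\cH$ give tight families in $C(\R_+^N)$. Moreover $p_\eps(\cdot-x)\to\delta_x$ in $\cH$ as $\eps\to0$, and $x\mapsto\delta_x$ has continuous derivatives in $\cH$ of all orders less than $s$. Thus $L(x,t)=A(\delta_x,t)$ and $\partial^kL(0,t)=(-1)^{|k|}A(\partial^k\delta,t)$ for $|k|<s$.

\subsection{Pairing for one process}

Let $m=2r$, and consider the pairs $\{2i-1,2i\}$, $1\le i\le r$. Set
\[
\eta_i=\xi_{2i-1}+\xi_{2i},\qquad\zeta_i=\xi_{2i},\qquad\br\eta=1+\sum_i|\eta_i|,\qquad
\Delta=\min_{\epsilon\in\{0,\pm1\}^r\setminus\{0\}}\Big|\sum_i\epsilon_i\zeta_i\Big|.
\]
Let $J_j(\eta)$ be the integral \eqref{Ij} of order $r$, with frequencies $\eta_i$ and intervals $E^j_{2i-1}\cap E^j_{2i}$. We also use \eqref{psi} at order $r$ to define $\Psi(\eta)$.

\begin{lemma}\label{pair}
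Fix $T$ and $Y$. As $\tau:=\br\eta/\Delta\to0$, uniformly in $\xi$ and in the intervals $E_k^j\subset[0,T]$,
\[
I_j(\xi)\prod_{i=1}^r|\zeta_i|^{1/H_j}=\gamma_j^r\,J_j(\eta)+o(1)\,\Psi(\eta)^{1/H_j}.
\]
\end{lemma}

\begin{proof}
We drop the index $j$ and assume $\tau\le1/2$. Call an ordering of $u_1,\dots,u_m$ {\it paired} if the two members of each pair are adjacent.

\medskip\noindent{\bf Step 1.} We show that the other orderings are negligible. Fix $\sigma$ and write $y_k=y_k^\sigma$. Let $\mathcal K$ be the set of $k$ such that $\{\sigma(k),\dots,\sigma(m)\}$ is a union of pairs. This set contains $1$ and consists of odd numbers. Its cardinality $q$ is less than $r$ if $\sigma$ is not paired. We have $\br{y_k}\le\br\eta$ for $k\in\mathcal K$, and $|y_k|\ge\Delta/2\ge\br\eta$ otherwise. Since $\br{\xi_{\sigma(k)}}\le2\max(\br{y_k},\br{y_{k+1}})$,
\[
\prod_{k=1}^m\br{y_k}^2\ge c\prod_{k=1}^m\br{\xi_k}\cdot\br{y_1}\prod_{k<m}\min(\br{y_k},\br{y_{k+1}})
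\ge c\prod_i|\zeta_i|^2\cdot\Delta^{m-2q}\prod_{k\in\mathcal K}\br{y_k}^2 .
\]
The $y_k$ with $k\in\mathcal K$ are $q$ of the $r$ tail sums of some ordering of $\eta$, so $\prod_{k\in\mathcal K}\br{y_k}^{-1}\le\br\eta^{r-q}\Psi(\eta)$. Therefore
\[
\prod_i|\zeta_i|\prod_k\br{y_k}^{-1}\le C\tau^{r-q}\Psi(\eta),
\]
and the claim follows from \eqref{lnd}.

\medskip\noindent{\bf Step 2.} On the paired orderings, substitute $u_{2i-1}=v_i$ and $u_{2i}=v_i+h_i$, where $h_i=z_i|\zeta_i|^{-1/H}$ and $z_i\in\R$. Then $S=U(v)+\sum_iV_i$, with
\[
U(v)=\sum_i\eta_i\cdot X_{v_i},\qquad V_i=\zeta_i\cdot(X_{v_i+h_i}-X_{v_i}).
\]
Put $[z]=\sum|z_i|^{2H}$. In \eqref{lnd}, the tail sum attached to the gap inside the $i$th pair has modulus at least $|\zeta_i|/2$. Hence $\Var S\ge c[z]$. As $\Var\sum V_i\le C[z]$, we get $\Var U\le C\Var S$, and so $\Var S\ge c(\Var U+[z])$.

It remains to estimate $\int_{\R^r}\int_{[0,T]^r}|D|\,dv\,dz$, where
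\[
D=\one_{\{u\in\prod E_k,\ \rm paired\}}\,e^{\iota\Cov(Y,S)-\frac12\Var S}
-\one_{\{v\in\prod(E_{2i-1}\cap E_{2i})\}}\,e^{\iota\Cov(Y,U)-\frac12\Var U-\frac\alpha2[z]} .
\]
Each of the two terms is bounded by $e^{-c\Var U-c[z]}$, and
\begin{equation}\label{U}
\int_{[0,T]^r}e^{-c\Var U}dv\le C\Psi(\eta)^{1/H}.
\end{equation}
By dominated convergence along any sequence with $\tau\to0$, it suffices to prove that $\int|D|\,dv=o(\Psi(\eta)^{1/H})$ for each fixed $z$ with nonzero coordinates.

\medskip\noindent{\bf Step 3.} Let $\ell=(\Delta\br\eta)^{-1/(2H)}$. Then $|h_i|/\ell\to0$ and $\ell\br\eta^{1/H}\to0$. Tile $\R_+^r$ by cubes of side $\ell$. Call a cube bad if at one of its points two coordinates are within $\ell$ of each other, or a coordinate is within $\ell$ of $0$, of $T$, or of an endpoint of some $E_k$. For each ordering of $v$, each of these finitely many possibilities confines one gap, given the other gaps, to a set of measure $O(\ell)$. By \eqref{lnd}, the bad cubes contribute at most $C\ell\br\eta^{1/H}\Psi(\eta)^{1/H}$.

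Let $\mathcal C\subset[0,T]^r$ be any other cube, and let $U^*$ be the value of $U$ at its center. For small $\tau$ the two indicators in $D$ agree on $\mathcal C$. By \eqref{inc}, uniformly on $\mathcal C$,
\[
\|U(v)-U^*\|_{L^2}\le C\br\eta\ell^H=o(1),\qquad\Var V_i=\alpha|z_i|^{2H}+o(1).
\]
The variables $Y$, $U^*$ and $V_{i'}$, $i'\ne i$, do not depend on $v_i$. By Lemma \ref{dec}(a) in the variable $v_i$, the averages over $\mathcal C$ of $|\Cov(V_i,Y)|$, $|\Cov(V_i,U)|$ and $|\Cov(V_i,V_{i'})|$ are therefore $o(1)(1+\|U^*\|_{L^2})$. Using $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$, we obtain
\[
\int_{\mathcal C}|D|\,dv\le o(1)\,\ell^r(1+\|U^*\|_{L^2})e^{-c\Var U^*}\le o(1)\int_{\mathcal C}e^{-c'\Var U}dv,
\]
uniformly in $\mathcal C$. Sum over the cubes and apply \eqref{U}.
\end{proof}

\subsection{Reduction of moments to pairings}

We consider sequences $g_n\in\cH$ such that, with $\varphi_n=w\widehat g_n$ and for some $R_n\to\infty$,
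\begin{equation}\label{conc}
\|g_n\|_\cH^2\to\cE_0<\infty,\qquad\sup_{|\eta|\le R_n}\|\varphi_n(\cdot+\eta)-\varphi_n\|_2\to0 .
\end{equation}
The main example is $g_n=f_{\lambda_n}$, where $\cE(f)<\infty$ and $\lambda_n\to\infty$. In that case $\varphi_n=\lambda_n^{-d/2}\phi_n(\cdot/\lambda_n)$, where $\phi_n=(\lambda_n^{-1}+|\cdot|)^{-Q/2}\widehat f$ converges in $L^2$. By the continuity of translations, \eqref{conc} holds with $\cE_0=\cE(f)$ whenever $R_n=o(\lambda_n)$.

Define $\delta^n$ by $\widehat{\delta^n}=\one_{\{|\xi|\le R_n\}}$. Let $\mathscr P_m$ be the set of partitions of $\{1,\dots,m\}$ into pairs, which is empty if $m$ is odd.

\begin{proposition}\label{wick}
Assume one of the following.
\begin{itemize}
\item[(a)] $Q>d$, condition \eqref{conc} holds, and $\Theta_n=1$.
\item[(b)] $Q=d$, $g_n=f_{e^n}$ with $\cE_0=\cE(f)<\infty$ and $\widehat f$ compactly supported, $R_n=e^n/n$, and $\Theta_n=n$.
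\end{itemize}
Then, uniformly in the rectangles $E_k\subset[0,T]^N$,
\[
\E_Y\prod_{k=1}^mA(g_n,E_k)=\sum_{P\in\mathscr P_m}\E_Y\prod_{\{k,l\}\in P}\gamma\,\cE_0\,A(\delta^n,E_k\cap E_l)+o(\Theta_n^{m/2}).
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} There is a sequence $K_n\to\infty$ such that
\begin{equation}\label{spread}
\sup_{x\in\R^d}\|\varphi_n\one_{B(x,K_nR_n)}\|_2\to0 .
\end{equation}
Indeed, fix $K$ and $M$. A ball of radius $KR_n$ has $M$ disjoint translates by vectors of length $O(R_n)$. By \eqref{conc}, the norms of $\varphi_n$ on these balls differ by $o(1)$, uniformly in the center, and one of them is at most $\|\varphi_n\|_2/\sqrt M$. This proves \eqref{spread} with a constant $K$ in place of $K_n$, and hence with some slowly growing $K_n$.

For $P\in\mathscr P_m$, define $\eta,\zeta,\Delta$ as in Subsection 3.2 after relabeling, and put
\[
\Omega_P=\{\xi:\ \max_i|\eta_i|\le R_n,\ \Delta>K_nR_n\}.
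\]
On $\Omega_P$ we have $|\xi_k+\xi_l|>(K_n-2)R_n$ for every pair $\{k,l\}\notin P$. So these sets are disjoint for large $n$.

\medskip\noindent{\bf Step 2.} We show that the complement of $\bigcup_P\Omega_P$ contributes $o(\Theta_n^{m/2})$ to \eqref{mom}. Let $\omega_n=w$ in case (a). In case (b), let $\omega_n=w\one_{\{|y|\le Ce^n\}}$, where $C$ is so large that all tail sums lie in this ball when $\prod\widehat g_n(\xi_k)\ne0$. In both cases \eqref{dom} holds with $\Xi[\omega_n,|\varphi_n|]$ on the right. Put
\[
\omega_n'=w\one_{\{|y|\le R_n/2\}},\qquad\varphi_n'=|\varphi_n|\one_{\{|\xi|>R_n\}}.
\]
Then $\|\omega_n\|_2^2=O(\Theta_n)$, $\|\omega_n-\omega_n'\|_2^2=o(\Theta_n)$ and $\||\varphi_n|-\varphi_n'\|_2\to0$. By Lemma \ref{hs}(a), we may replace $\Xi[\omega_n,|\varphi_n|]$ by $\Xi[\omega_n',\varphi_n']$ at a cost $o(\Theta_n^{m/2})$.

Suppose $\Xi[\omega_n',\varphi_n'](y)\ne0$, where $y=y^\sigma$, and call $y_k$ small if $|y_k|\le R_n/2$. Then $y_1$ is small and $y_m$ is not. Of two consecutive $y_k$, at least one is small because of $\omega_n'$, and at most one is small because of $\varphi_n'$. Thus $m=2r$ is even, and the small $y_k$ are those of odd index. In the variables of the partition $P=\{\{\sigma(2i-1),\sigma(2i)\}\}_{i\le r}$, we then have $|\eta_i|\le R_n$ and
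\[
\Xi[\omega_n',\varphi_n'](y)=\prod_{i=1}^r\omega_n'(\eta_i+\dots+\eta_r)^2\,\varphi_n'(\zeta_i)\,\varphi_n'(\eta_i-\zeta_i).
\]
Each condition $|\sum\epsilon_i\zeta_i|\le K_nR_n$ confines one $\zeta_i$, given the others, to a ball of radius $K_nR_n$. By the Cauchy--Schwarz inequality and \eqref{spread}, the integral of the last display over $\{\Delta\le K_nR_n\}$ is $o(\Theta_n^r)$.

\medskip\noindent{\bf Step 3.} Uniformly on $\Omega_P$, we have $\tau\to0$ and $|\zeta_i|^{-Q}\sim w(\zeta_i)w(\eta_i-\zeta_i)$. By Lemma \ref{pair} and \eqref{psi}, the integrand of \eqref{mom} on $\Omega_P$ equals
\[
\prod_{i=1}^r\varphi_n(\zeta_i)\varphi_n(\eta_i-\zeta_i)\,\Big(\gamma^r\prod_jJ_j(\eta)+o(1)\Psi(\eta)^Q\Big).
\]
The integral of $\Psi(\eta)^Q$ over $\{\max|\eta_i|\le R_n\}$ is $O(\Theta_n^r)$. So the error term is negligible and, as in Step 2, the restriction on $\Delta$ can then be removed. Since $g_n$ is real, \eqref{conc} gives
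\[
\int\varphi_n(\zeta)\varphi_n(\eta_i-\zeta)\,d\zeta=\int\varphi_n(\zeta)\overline{\varphi_n(\zeta-\eta_i)}\,d\zeta=(2\pi)^d\cE_0+o(1),
\]
uniformly for $|\eta_i|\le R_n$. The contribution of $\Omega_P$ is therefore
\[
\frac{(\gamma\cE_0)^r}{(2\pi)^{rd}}\int_{\max|\eta_i|\le R_n}\prod_jJ_j(\eta)\,d\eta+o(\Theta_n^r).
\]
By \eqref{mom} at order $r$, this is the term indexed by $P$ in the statement.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

In this section $Q>d$. We first prove a central limit theorem under condition \eqref{conc}, and then the necessity of finite energy.

\begin{proposition}\label{clt}
Under \eqref{conc}, $A(g_n,\cdot)$ converges in law in $C(\R_+^N)$ to $\sqrt{\gamma\cE_0}\,\Lambda$, jointly with $\mathbf X=(X^{(1)},\dots,X^{(N)})$, and all joint moments converge.
\end{proposition}

\begin{proof}
By \eqref{b1}, the sequence $(\mathbf X,A(g_n,\cdot))$ is tight, and $A(g_n,t)$ is bounded in every $L^m$. Let $(\mathbf X,F)$ be a limit point. Since $\delta^n\to\delta$ in $\cH$, Proposition \ref{wick} and uniform integrability give
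\[
\E\Big[e^Y\prod_{k=1}^mF(t^k)\Big]=\E\Big[e^Y\sum_{P\in\mathscr P_m}\prod_{\{k,l\}\in P}\gamma\cE_0\,L(0,t^k\wedge t^l)\Big]
\]
for all $Y$ and all $t^1,\dots,t^m\in\R^N_+$. The variables $e^Y$ span a dense subspace of $L^2(\sigma(\mathbf X))$. Hence, almost surely, the conditional moments of $F$ given $\mathbf X$ at rational points are those of a centered Gaussian field with covariance $\gamma\cE_0L(0,t\wedge t')$. Gaussian laws are determined by their moments, so the law of $(\mathbf X,F)$ is identified.
\end{proof}

\begin{proposition}\label{nec}
Let $f\in L^1(\R^d)$. If $\{A(f_{2^n},t),\,n\ge1\}$ is tight for every $t$, then $\cE(f)<\infty$.
\end{proposition}

\begin{proof}
Suppose that $\cE(f)=\infty$. Take a smooth function $\chi$ with $\one_{B(0,1)}\le\chi\le\one_{B(0,2)}$, and put $\chi_R=\chi(\cdot/R)$. In this proof, $\lambda$ and $R$ range over $1,2,4,\dots$

\medskip\noindent{\bf Step 1.} We normalize $f_\lambda$ along suitable scales. Let $\mathcal N(\lambda)=\|\chi f_\lambda\|_\cH$. Since $\chi_Rf_\lambda=(\chi_{R\lambda}f)_\lambda$, formula \eqref{scal} gives
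\[
\|\chi_Rf_\lambda\|_\cH\le\mathcal N(R\lambda),\qquad\mathcal N(\lambda)\le C\|f\|_1\lambda^s .
\]
With Fatou's lemma, it also gives $\mathcal N(\lambda)\to\infty$. The sequence $\lambda^{-s-1}\mathcal N(\lambda)$ is eventually positive and tends to zero. So there are $\lambda_n\to\infty$ at which it is at least as large as all its later terms. (This is the classical device of P\'olya peaks.) The functions $G_n=f_{\lambda_n}/\mathcal N(\lambda_n)$ satisfy
\begin{equation}\label{peak}
\|\chi G_n\|_\cH=1,\qquad\|\chi_RG_n\|_\cH\le R^{s+1}.
\end{equation}
By tightness, $A(G_n,E)\to0$ in probability for every rectangle $E\subset[0,1]^N$. The variable $Z^*=\sup_{[0,1]^N}|Z|$ has Gaussian tails, and $A(G_n,E)=A(\chi_RG_n,E)$ on $\{Z^*\le R\}$. By \eqref{b1},
\[
\|A(G_n,E)\|_{L^4}\le C+C\sum_RR^{s+1}\,\mathbb P(Z^*>R/2)^{1/8}<\infty .
\]
Consequently $A(G_n,E)\to0$ in $L^2(\Omega)$, and
\begin{equation}\label{small}
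\limsup_{n\to\infty}\|A(\chi_RG_n,E)\|_{L^2}\le CR^{s+1}\,\mathbb P(Z^*>R)^{1/4}.
\end{equation}

\medskip\noindent{\bf Step 2.} We show that $G_n\to0$ as tempered distributions, along a subsequence. Decompose a test function by the partition of unity $\chi$, $\chi_R-\chi_{R/2}$ $(R\ge2)$. By \eqref{peak} and Sobolev duality, the functionals $G_n$ are then bounded by a single Schwartz seminorm. Pass to a subsequence converging to a tempered distribution $G$.

Let $\Sigma(u,u')$ be the covariance of a component of $Z$. Put $\bar u=(1,\dots,1)$, $Y=z\cdot Z(\bar u)$ with $z\in\R^d$, and $E=[1-\eps,1]^N$. Under $\E_Y$, the vector $Z(u)$ has mean $\Sigma(u,\bar u)z$ and its covariance is unchanged. Hence
\[
0=\lim_n\E_YA(G_n,E)=\int_E(G*p_{\Sigma(u,u)})(\Sigma(u,\bar u)z)\,du .
\]
Divide by $|E|$ and let $\eps\to0$. We find $G*p_{\Sigma(\bar u,\bar u)}\equiv0$, so $G=0$.

\medskip\noindent{\bf Step 3.} We bound the left-hand side of \eqref{small} from below. Fix $R\ge2$ and $E=[0,1]^N$. Let $g_n=\chi_RG_n$, and let $\psi_n$ be the real function with $\widehat\psi_n=\varphi_n=w\widehat g_n$. The sequence $\varphi_n$ is bounded in $L^2$. By Step 2 it tends to $0$ pointwise and locally boundedly, and hence in $L^2_{\rm loc}$.

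Consider \eqref{mom} with $m=2$ and $Y=0$, in the variables $\eta,\zeta$. By \eqref{dom} and Lemma \ref{hs}(a), the region $|\eta|>K$ contributes at most $C_R\|w\one_{\{|y|>K\}}\|_2$. The contribution of any bounded region tends to zero. When $|\eta|\le K$ and $|\zeta|$ is large, Lemma \ref{pair} applies. Finally, $\prod_jJ_j$ is integrable by \eqref{psi}, and it is the Fourier transform of $\varrho=\int_Ep_{\Sigma(u,u)}\,du$. It follows that
\[
\E A(g_n,E)^2=\frac\gamma{(2\pi)^{2d}}\iint\varphi_n(\zeta)\varphi_n(\eta-\zeta)\widehat\varrho(\eta)\,d\zeta\,d\eta+o(1)=\gamma\int\psi_n^2\,\varrho\,dx+o(1).
\]
The right-hand side is at least $c\|\chi\psi_n\|_2^2+o(1)$, with $c>0$ independent of $R$. Next,
\[
w(\xi)\widehat{\chi g_n}(\xi)-\widehat{\chi\psi_n}(\xi)=\frac1{(2\pi)^d}\int\widehat\chi(\eta)\,\varphi_n(\xi-\eta)\Big(\frac{w(\xi)}{w(\xi-\eta)}-1\Big)d\eta .
\]
The quotient is at most $\br\eta^{Q/2}$ and tends to $1$ as $|\xi|\to\infty$. By Minkowski's inequality and dominated convergence, this difference tends to $0$ in $L^2$. Since $\chi g_n=\chi G_n$, we obtain $\|\chi\psi_n\|_2\to1$ from \eqref{peak}. So $\liminf_n\E A(\chi_RG_n,E)^2\ge c$ for all $R\ge2$, which contradicts \eqref{small} for large $R$.
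\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If (i) holds, then $g_n=f_{\lambda_n}$ satisfies \eqref{conc} for any $\lambda_n\to\infty$. Proposition \ref{clt} and \eqref{scal} give (ii), the form of the limit and the convergence of moments. Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $(\partial^k\delta)_\lambda=\lambda^{s-|k|}\partial^k\delta$, we have $\lambda^s\mathcal R_\lambda=A(f^\circ_\lambda,\cdot)$. Moreover
\[
\widehat{f^\circ}(\xi)=\int f(x)\Big(e^{-\iota\xi\cdot x}-\sum_{0\le l<s}\frac{(-\iota\xi\cdot x)^l}{l!}\Big)dx .
\]

(i) The expression in parentheses is bounded by $C\min\{(|\xi||x|)^{\lfloor s\rfloor},(|\xi||x|)^{\lfloor s\rfloor+1}\}$. Its norm in $L^2(|\xi|^{-d-2s}d\xi)$ is thus at most $C|x|^s$. Minkowski's inequality gives $\cE(f^\circ)^{1/2}\le C\int|f(x)||x|^sdx$, and Proposition \ref{clt} applies.

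(ii) Let $q(\xi)=\frac1{s!}\int(-\iota\xi\cdot x)^sf(x)\,dx$ and $\Phi_\lambda=wq\one_{\{|\xi|\le\lambda\}}$. We have $\widehat{f^\circ}=q+o(|\xi|^s)$ at the origin and $\widehat{f^\circ}=O(|\xi|^{s-1})$ at infinity. Therefore
\[
\|w\widehat{f^\circ_\lambda}-\Phi_\lambda\|_2^2=\int\frac{|\widehat{f^\circ}-q\one_{\{|\xi|\le1\}}|^2}{(\lambda^{-1}+|\xi|)^{d+2s}}\,d\xi=o(\log\lambda),\qquad
\frac{\|\Phi_\lambda\|_2^2}{(2\pi)^d\log\lambda}\to\cE' .
\]
The gradient of $wq$ is $O(\br\xi^{-d/2-1})$, so it belongs to $L^2$. Also, the $L^2$ norm of $wq$ on $\{\lambda/2\le|\xi|\le2\lambda\}$ is bounded. Hence $\|\Phi_\lambda(\cdot+\eta)-\Phi_\lambda\|_2\le C(1+|\eta|)$ for $|\eta|\le\lambda/2$. Thus $g_n=f^\circ_{\lambda_n}/\sqrt{\log\lambda_n}$ satisfies \eqref{conc} with $\cE_0=\cE'$ and $R_n=(\log\lambda_n)^{1/4}$, and Proposition \ref{clt} applies again.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

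Now $Q=d$ and (M) holds. The main task is to prove (i) for $f=p_1$. We compute the moments by adding one time point at a time.

Let $\mathcal B_t=\{u\in\R_+^N:\rho(u)\le e^{nt}\}$. Fix numbers $0=t_0<\dots<t_M\le1$, the shells $\mathcal S_i=\mathcal B_{t_i}\setminus\mathcal B_{t_{i-1}}$, and labels $i_1,\dots,i_m\in\{1,\dots,M\}$. Let $Z^1$ be a component of $Z$, and let $\epsilon_1,\epsilon_2,\dots$ be independent standard normal variables, independent of $Z$. Given points $u^1,\dots,u^{k-1}$, let $\Pi$ be the orthogonal projection onto the span of $Z^1(u^l)+\epsilon_l$, $1\le l<k$, and put
\[
V_k(u)=1+\|(1-\Pi)Z^1(u)\|^2_{L^2}.
\]
The number $\E\prod_kp_1(Z(u^k))$ is the $d$th power of the density at $0$ of $(Z^1(u^k)+\epsilon_k)_{k\le m}$. So
\begin{equation}\label{prod}
n^{-m}\,\E\prod_{k=1}^mA(p_1,\mathcal S_{i_k})=\int\nu_1(du^1)\cdots\nu_m(du^m),\qquad
\nu_k(du)=\frac{\one_{\mathcal S_{i_k}}(u)\,du}{n\,(2\pi V_k(u))^{d/2}},
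\end{equation}
where $\nu_k$ depends on $n$ and on $u^1,\dots,u^{k-1}$. With $u^0=0$, define
\[
r_k(u)=\min_{0\le l<k}\rho(u-u^l),\qquad x_k=n^{-1}\log^+r_k(u^k)\in[0,1].
\]
We call $(u^1,\dots,u^{k-1})$ {\it $K$-regular} if, for all $j$ and $i$,
\begin{equation}\label{reg}
|u_j^l-u_j^{l'}|^{H_j}\ge\frac{\rho(u^l-u^{l'})}K\quad(0\le l,l'<k),\qquad
\Big|\frac{\log\rho(u^l)}n-t_i\Big|\ge\frac1K\quad(1\le l<k).
\end{equation}

\begin{lemma}\label{low}
The total mass of $\nu_k$ is bounded, uniformly in $n\ge1$ and $u^1,\dots,u^{k-1}\in\mathcal B_1$. If these points are $K$-regular, then $V_k(u)\ge1+c_Kr_k(u)^2$ for all $u\in\R_+^N$.
\end{lemma}

\begin{proof}
Write $\Pi Z^1(u)=\sum_{1\le l<k}a_l(Z^1(u^l)+\epsilon_l)$. Choose $a_0$ so that the signed measure $\mu=\delta_u-\sum_{0\le l<k}a_l\delta_{u^l}$ has mass zero. As $Z^1(0)=0$, we have $V_k(u)\ge1+\varsigma^2$, where $\varsigma^2=\Var\int Z^1d\mu$. Summation by parts, (H1) and the independence of the processes give
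\begin{equation}\label{dual}
\Big|\int\phi(v_j)\,\mu(dv)\Big|\le C\varsigma\qquad\text{whenever }|\phi(x)-\phi(x')|\le|x-x'|^{H_j}\text{ on }\R_+ .
\end{equation}
The choice $\phi=\min_l|\cdot-u_j^l|^{H_j}$ shows that $\min_l|u_j-u_j^l|^{H_j}\le C\varsigma$ for each $j$. Hence $V_k(u)\ge1+c\rho(u-v)^2$ for one of the at most $k^N$ points $v$ of the grid $\prod_j\{u_j^0,\dots,u_j^{k-1}\}$. Since $\int_{\rho\le e^n}(1+\rho)^{-d}du\le Cn$, the first claim follows.

For the second claim, choose $l^*$ with $|u_1-u_1^{l^*}|^{H_1}\le C\varsigma$. Fix $j\ge2$ and let $\phi=|\cdot-u_j^{l^*}|^{H_j}$. By \eqref{reg}, the map $u_1^l\mapsto\phi(u_j^l)$ is well defined and $H_1$-H\"older with constant $K$. Extend it to a function $\tilde\phi$ on $\R_+$ with the same constant. By \eqref{dual},
\[
\phi(u_j)-\tilde\phi(u_1)=\int\big(\phi(v_j)-\tilde\phi(v_1)\big)\,\mu(dv)\le CK\varsigma .
\]
Also $|\tilde\phi(u_1)|\le CK\varsigma$, because $\tilde\phi(u_1^{l^*})=0$. Thus $\rho(u-u^{l^*})\le CK\varsigma$.
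\end{proof}

\begin{lemma}\label{step}
Fix $K$ and $\phi\in C[0,1]$. The following statements hold as $n\to\infty$, uniformly over $K$-regular $(u^1,\dots,u^{k-1})\in\prod_{l<k}\mathcal S_{i_l}$.
\begin{itemize}
\item[(a)] $\int\phi(x_k)\,\nu_k(du^k)=\int_0^1\phi(x)b_k(x)\,dx+o(1)$, where
\[
b_k(x)=C_0\Big(\theta\,\one_{(t_{i_k-1},t_{i_k}]}(x)+2\,\#\{1\le l<k:\ i_l=i_k,\ x_l>x\}\Big).
\]
\item[(b)] The set of $u^k$ for which $(u^1,\dots,u^k)$ is not $K'$-regular has $\nu_k$-measure at most $\eps(K')+o(1)$, where $\eps(K')\to0$ as $K'\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} We decompose the domain. Let $\mathscr R$ be the set of $r\in[n,e^n]$ such that none of the distances $\rho(u^l-u^{l'})$, $0\le l,l'<k$, lies in $[r/n,nr]$. Define
\[
D_0=\{u\in\R_+^N:\rho(u)\in\mathscr R\},\qquad
D_l=\{u\in\R^N:\rho(u-u^l)\in\mathscr R\cap(0,r_l(u^l))\}\quad(1\le l<k).
\]
Let $u\in D_l$ and $r=\rho(u-u^l)$. Every other point $u^{l'}$ is within $r/n$ of $u^l$ or farther than $nr$ from it, so $r_k(u)=r(1+O(1/n))$. If $l'<l$, the second alternative holds. Then $\rho(u-u^{l'})$ is within a factor $2$ of $\rho(u^l-u^{l'})$, and does not belong to $\mathscr R$. Thus the sets $D_l$ are disjoint. For $l\ge1$, taking $l'=0$ and using \eqref{reg}, we get
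\begin{equation}\label{near}
r<\rho(u^l)/n,\qquad|u_j-u_j^l|^{H_j}\le(K/n)(u_j^l)^{H_j}.
\end{equation}
In particular $D_l\subset\mathcal S_{i_l}$ for large $n$.

Suppose that $u\in\mathcal B_1$ and $[r_k(u),2r_k(u)]\subset\mathscr R$. Take a point of the configuration nearest to $u$, and let $l$ be the smallest index such that $u^l$ is within $r_k(u)/n$ of that point. Then $u\in D_l$. So, outside $\bigcup_lD_l$, the distance $r_k(u)$ lies in $[0,n]$ or in one of boundedly many intervals of logarithmic length $O(\log n)$. By Lemma \ref{low}, this region has $\nu_k$-measure $O(n^{-1}\log n)$.

\medskip\noindent{\bf Step 2.} We replace $V_k$ by an explicit function. Let $q_0(v)=\sum\beta_j|v_j|^{2H_j}$, and $q_l(v)=\sum\alpha_j|v_j|^{2H_j}$ for $l\ge1$. For $u\in D_l$, put $U=Z^1(u)-Z^1(u^l)$. By \eqref{inc} and \eqref{near}, $\Var U=(1+o(1))q_l(u-u^l)$. Since $\|(1-\Pi)Z^1(u^l)\|_{L^2}\le1$ and $r\ge n$,
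\[
\big|V_k(u)^{1/2}-q_l(u-u^l)^{1/2}\big|\le o(r)+\|\Pi U\|_{L^2}.
\]
Both square roots are at least $c_Kr$, by Lemma \ref{low}. Hence
\begin{equation}\label{err}
\big|V_k(u)^{-d/2}-q_l(u-u^l)^{-d/2}\big|\le C_Kr^{-d}\big(o(1)+r^{-1}\|\Pi U\|_{L^2}\big).
\end{equation}
Use the polar coordinates $u_j-u_j^l=r^{1/H_j}\vartheta_j$, $\rho(\vartheta)=1$. Then $du=r^{d-1}dr\,\mathsf m(d\vartheta)$, where the finite measure $\mathsf m$ does not charge the coordinate hyperplanes. With $e_j$ denoting the normalized increments of the first component of $X^{(j)}$,
\[
r^{-1}U=\sum_j|\vartheta_j|^{H_j}\,e_j(u_j^l,r^{1/H_j}\vartheta_j).
\]
Apply Lemma \ref{dec}(b) to each element of an orthonormal basis of the range of $\Pi$. This is allowed by \eqref{near} if $l\ge1$, and by (M) if $l=0$. It shows that $\int r^{-1}\|\Pi U\|_{L^2}\,dr/r=o(n)$, uniformly in $\vartheta$. So the integral of \eqref{err} over $D_l$ is $o(n)$. Consequently $\nu_k$ differs by $o(1)$ in total variation from
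\begin{equation}\label{model}
\frac1n\sum_{0\le l<k}\one_{D_l\cap\mathcal S_{i_k}}\,(2\pi q_l(\vartheta))^{-d/2}\,\frac{dr}r\,\mathsf m(d\vartheta),
\end{equation}
where the $l$th term is written in polar coordinates around $u^l$.

\medskip\noindent{\bf Step 3.} Integration in polar coordinates gives
\[
\int e^{-q_l(v)/2}dv=2^{d/2-1}\Gamma(d/2)\int q_l^{-d/2}\,d\mathsf m .
\]
The left-hand side equals $\gamma$ for $l\ge1$. For $l=0$, integrating over the positive orthant, it equals $\gamma\theta/2$. So the angular integrals in \eqref{model} are $2C_0$ and $\theta C_0$, respectively. On $D_l$ we have $x_k=n^{-1}\log r+o(1)$. Up to a set of measure $o(1)$, the variable $n^{-1}\log r$ ranges over $(0,x_l)$ on $D_l$, $l\ge1$, and over $(t_{i_k-1},t_{i_k}]$ on $D_0\cap\mathcal S_{i_k}$. This proves (a).

For (b), let $K'\ge2K$ and $u\in D_l$, and suppose that $\min_j|\vartheta_j|^{H_j}\ge2/K'$. If $\rho(u^l-u^{l'})<r/n$, then $|u_j-u_j^{l'}|^{H_j}\ge(2/K'-1/n)r$. Otherwise $|u_j-u_j^{l'}|^{H_j}\ge(1/K-1/n)\rho(u^l-u^{l'})$. In both cases the lower bound is at least $\rho(u-u^{l'})/K'$ for large $n$. The excluded directions have $\mathsf m$-measure tending to $0$ as $K'\to\infty$. The second condition in \eqref{reg} holds with $K'$ on $D_l$, $l\ge1$, by \eqref{near}. On $D_0$ it fails only on a set of mass $O(1/K')$ for \eqref{model}.
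\end{proof}

\begin{proposition}\label{first}
The finite-dimensional distributions and the joint moments of $n^{-1}A(p_1,\mathcal B_t)$, $0\le t\le1$, converge to those of $C_0\mathsf G(t)$.
\end{proposition}

\begin{proof}
Induction on $k$ gives two facts about the measure $\nu_1(du^1)\cdots\nu_k(du^k)$. First, the mass of the configurations that are not $K$-regular tends to $0$ as $n\to\infty$ and then $K\to\infty$. This follows from the mass bound in Lemma \ref{low} and from Lemma \ref{step}(b). Second, its image under $(x_1,\dots,x_k)$ converges weakly to $\prod_{l\le k}b_l(x_l)\,dx$. This follows from the first fact, the mass bound and Lemma \ref{step}(a), since $\int\phi(x)b_k(x)\,dx$ is continuous in $x_1,\dots,x_{k-1}$.

Thus \eqref{prod} converges to $\int_{[0,1]^m}\prod_kb_k(x_k)\,dx$. This integral factorizes over the groups of indices having the same label.

Suppose that all labels equal $1$. For independent uniform $x_k$ on $[0,t_1]$, the relative ranks $\#\{l<k:x_l>x_k\}$ are independent, with means $(k-1)/2$. The limit is therefore
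\[
(C_0t_1)^m\,\theta(\theta+1)\cdots(\theta+m-1)=\E(C_0\mathsf G(t_1))^m .
\]
Since $t_1$ is arbitrary and $A(p_1,\mathcal B_0)\le1$, every finite-dimensional limit point has the gamma marginals of $C_0\mathsf G$. It then has exponential moments, so the factorization of the moments shows that its increments are independent. These two properties determine its law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Replacing $n$ by a multiple of $n$ and using the self-similarity of $\mathsf G$ and $W$, we may restrict attention to $t\in[0,1]^N$. Put $\lambda=e^n$ and $\widetilde E_n(t)=\prod_j[0,e^{n(t_j-1)/H_j}]\subset[0,1]^N$. As processes in $t$, $A(f,E_n(t))$ and $A(f_\lambda,\widetilde E_n(t))$ have the same law. So \eqref{b2} applies to both.

(i) Suppose that $t_{j_0}=\min_jt_j$, and let $R=e^{nt_{j_0}}$. On $E_n(t)\setminus\mathcal B_{t_{j_0}}$ we have $u_{j_0}^{H_{j_0}}\le R<\rho(u)$. The part of this set where $2^iR<\rho\le2^{i+1}R$ has volume at most $CR^d2^{i(d-1/H_{j_0})}$. Since $\E p_1(Z(u))\le C\rho(u)^{-d}$, it follows that
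\[
\E A(p_1,E_n(t)\setminus\mathcal B_{t_{j_0}})\le C .
\]
By \eqref{b2}, the variables $n^{-1}A(p_1,E_n(t))$ are bounded in every $L^m$. Proposition \ref{first} now gives (i) for $f=p_1$. For general $f$, the function $g=f-\widehat f(0)p_1$ belongs to $L^2$, and $\widehat g$ is continuous and vanishes at $0$. Hence $\|A(g,E_n(t))\|_{L^m}=o(n)$, again by \eqref{b2}.

(ii) By \eqref{b2}, replacing $\widehat f$ by $\widehat f\one_{\{|\xi|\le K\}}$, $K\ge1$, changes $n^{-1/2}A(f,E_n(t))$ by at most $C\|\widehat f\one_{\{|\xi|>K\}}\|_2$ in $L^m$. So we may assume that $\widehat f$ has compact support, and apply Proposition \ref{wick}(b) to the rectangles $\widetilde E_n(t^k)$. We have $\delta^n-(p_1)_\lambda=g_\lambda$, where $\widehat g(\xi)=\one_{\{|\xi|\le1/n\}}-e^{-|\xi|^2/2}$. By \eqref{b2}, $\|A(g_\lambda,E)\|^2_{L^m}\le Cn\log n$ for all rectangles $E\subset[0,1]^N$. Thus $\delta^n$ can be replaced by $(p_1)_\lambda$, and (i) yields
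\[
\lim_{n\to\infty}n^{-m/2}\,\E\prod_{k=1}^mA(f,E_n(t^k))=\sum_{P\in\mathscr P_m}\E\prod_{\{k,l\}\in P}C_0\gamma\,\cE(f)\,\mathsf G\big(\min_jt_j^k\wedge\min_jt_j^l\big).
\]
These are the joint moments of the limit in (ii). They determine its finite-dimensional distributions, because $\E e^{zW(\mathsf G(t))}=(1-z^2t/2)^{-\theta}$ is finite for small $z$.
\end{proof}

\end{document}
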